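\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\R}{\mathbb R}
\newcommand{\Cop}{\C_{\mathrm{op}}}
\newcommand{\Ccl}{\C_{\mathrm{cl}}}
\newcommand{\Cnd}{\C_{\mathrm{nd}}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\odim}{odim}
\DeclareMathOperator{\cdim}{cdim}
\DeclareMathOperator{\nddim}{nddim}

\begin{document}
\title[The Number of Neurons Needed for an Embedding Dimension Vector]{The Number of Neurons Needed\\ for an Embedding Dimension Vector}
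\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jeffs proved that every triple $(a,b,c)$ with $2\le a,b\le c\le\infty$ lists the open, closed, and non-degenerate embedding dimensions of some neural code. For finite $c$ his codes have a number of neurons linear in $c$. We determine the least possible number of neurons for every such triple, up to an absolute constant factor. If $c$ is finite and $k=\min\{a,b\}$, this number has order $kc^{1/k}$ when $k\le\ln c$, and order $\ln c$ otherwise. Infinite entries behave differently: the vector $(2,b,b)$ needs on the order of $\sqrt b$ neurons, whereas $(2,b,\infty)$ needs only $(1+o(1))\log_2 b$.

The main construction uses one sunflower of convex sets to clear away the overlaps between the petals of a second, much larger one.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Convex neural codes were introduced by Curto, Itskov, Veliz-Cuba, and Youngs \cite{CIVY} as a model for place cells, which are neurons that fire in roughly convex regions of an animal's environment. A basic question is how much a code reveals about the dimension of that environment. The answer depends on whether the regions are taken to be open or closed. We study how many neurons it takes to produce a prescribed disagreement between these conventions.

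A \emph{code} on $n$ \emph{neurons} is a collection of subsets of an $n$-element set, called \emph{codewords}, one of which is $\emptyset$. We often write codewords without braces or commas. Given convex sets $U_i\subseteq\R^d$ indexed by the neurons, the codeword \emph{at} a point $p$ is $\{i\mid p\in U_i\}$. The sets form a \emph{realization} of the code consisting of all codewords that arise in this way. We write $U_\sigma=\bigcap_{i\in\sigma}U_i$. A realization is \emph{open} or \emph{closed} if all of its sets are. An open realization is \emph{non-degenerate} if the closures of its sets realize the same code \cite{CGIK,CJLRS}.

\begin{definition}
The numbers $\odim(\C)$, $\cdim(\C)$, and $\nddim(\C)$ are the least dimensions in which $\C$ has an open, a closed, and a non-degenerate realization, respectively, or $\infty$ if there is none. In this order they form the \emph{embedding dimension vector} of $\C$. We let $N(a,b,c)$ be the least number of neurons in a code with vector $(a,b,c)$.
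\end{definition}

Every such vector has $a,b\le c$, and if one entry equals $1$ then all do \cite[Theorem 1.8]{J}. The main theorem of Jeffs \cite[Theorem 1.9]{J} says that every triple with $2\le a,b\le c\le\infty$ occurs. For finite $c$ his construction gives $N(a,b,c)\le a+4b+3c+1$, and he asks how the size of a code is related to its embedding dimensions \cite[Section 6]{J}. The closest result in this direction that we know of is in \cite{Jphen}, which gives codes on $n$ neurons with open embedding dimension $\binom{n-1}{\lfloor (n-1)/2\rfloor}$ and closed embedding dimension less than $n$. Those codes are intersection complete, so they all satisfy $b\le a=c$.

We find the order of magnitude of $N(a,b,c)$ on its whole domain. For $2\le k\le\infty$ and $2\le d<\infty$, define
\[
\varphi_k(d)=\min\{\,j\,d^{1/j}\mid j\in\mathbb Z,\ 1\le j\le k\,\},
\]
and put $\varphi_k(\infty)=1$. Thus $\varphi_k(d)=kd^{1/k}$ if $k\le\ln d$, and $e\ln d\le\varphi_k(d)\le e\lceil\ln d\rceil$ if $k\ge \ln d$.

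\begin{theorem}\label{thm:main}
Let $2\le a,b\le c\le\infty$, let $k=\min\{a,b\}$, and let
\[
\Phi=\max\{\varphi_k(a),\ \varphi_\infty(b),\ \varphi_k(c)\}.
\]
Then $\Phi/e\le N(a,b,c)\le 100\,\Phi$.
\end{theorem}

When $c$ is finite we have $\Phi=\varphi_k(c)$. For example, each of the vectors $(c,2,c)$, $(2,c,c)$, and $(2,2,c)$, from which Jeffs assembles his codes, needs $\Theta(\sqrt c)$ neurons. Likewise, for fixed $k\ge2$, the largest finite non-degenerate embedding dimension of a code on $n$ neurons with an open or closed realization in $\R^k$ is $\Theta(n^k)$.

The lower bound in Theorem \ref{thm:main} is a short count, given in Section \ref{sec:lower}. The upper bound rests on two constructions, carried out in Sections \ref{sec:finite} and \ref{sec:infinite}.

\begin{theorem}\label{thm:finite}
For all integers $k\ge2$ and $d\ge4$ there are codes $\Cop(k,d)$, $\Ccl(k,d)$, and $\Cnd(k,d)$, each on at most $33kd^{1/k}$ neurons, whose embedding dimension vectors have the respective forms
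\[
(d,\ \le k,\ d),\qquad (\le k,\ d,\ d),\qquad (\le k,\ \le k,\ d).
\]
\end{theorem}

\begin{theorem}\label{thm:infinite}
If $3\le d\le\binom{n}{\lfloor n/2\rfloor}+1$, then there is a code $\D_d$ on $n+8$ neurons with embedding dimension vector $(2,d,\infty)$.
\end{theorem}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:main}]
The vector of a union of codes on disjoint sets of neurons is the coordinatewise maximum of their vectors \cite[Proposition 1.10]{J}. So it suffices to find, for each of the three coordinates, a code on at most $33\Phi$ neurons whose vector is at most $(a,b,c)$, with equality in that coordinate. Let $d$ be the value of the coordinate.

If $d\in\{2,3,\infty\}$, we use the code from \cite{J} with vector $(d,2,d)$, $(2,d,d)$, or $(2,2,d)$, respectively. It has at most $12$ neurons. If $4\le d<\infty$, then $2\sqrt d\le d$, so the minimum defining $\varphi_k(d)$ is attained at some $j\ge2$. We use $\Cop(j,a)$, $\Ccl(j,b)$, or $\Cnd(j,c)$, respectively. These are small enough, except possibly for $\Ccl(j,b)$ when $c=\infty$. In that case we use $\D_b$ instead. It needs at most $2\lceil\log_2b\rceil+8\le33\varphi_\infty(b)$ neurons.
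\end{proof}

Our basic tools are those of \cite{J}: sunflowers of convex sets \cite{LSW,Jsun}, and the rigid structures of Chan, Johnston, Lent, Ruys de Perez, and Shiu \cite{CJLRS}. As in \cite{Jphen}, we save neurons by letting the petals of a sunflower be intersections of several sets. The difficulty is that such petals overlap when they are drawn in a low dimension. The new idea is to allow the overlaps, cover them by a single set, and use a second sunflower to force that set out of the part of a realization that determines its dimension.

\section{Caps, Joints, and Sunflowers}\label{sec:tools}

We collect four lemmas, all of which are variants of known facts. The first is implicit in \cite[Section 3]{CJLRS}.

\begin{lemma}\label{lem:nondeg}
An open realization is non-degenerate if and only if $U_\sigma\ne\emptyset$ whenever the closures of the $U_i$ with $i\in\sigma$ have a common point.
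\end{lemma}
\begin{proof}
Necessity is clear. Conversely, let $\sigma\subsetneq\sigma'$ be the codewords at a point $x$ for the sets and for their closures, and choose $y\in U_{\sigma'}$. For small $\varepsilon>0$, the open sets have codeword $\sigma'$ at $x+\varepsilon(y-x)$, and the closures have codeword $\sigma$ at $x-\varepsilon(y-x)$. So the two codes agree.
\end{proof}

In a bounded realization, call a codeword $M\neq\emptyset$ \emph{exposed} if there is an open halfspace $G$ such that $G\cap\bigcup_iU_i$ has nonempty interior and has codeword $M$ at each of its points. For instance, if all sets lie in a polytope and the codeword is constantly $M$ on the part of the polytope near a vertex, then $M$ is exposed. The next lemma is the cap construction behind the monotonicity theorem of Cruz, Giusti, Itskov, and Kronholm \cite[Theorem 1.3]{CGIK}.

\begin{lemma}\label{lem:caps}
Take a bounded open or closed realization in $\R^d$, where $d\ge2$. By shrinking its sets, we can add to its code any collection of subsets of exposed codewords, and make no other change to the code. The new realization is open, closed, or non-degenerate if the old one was.
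\end{lemma}
\begin{proof}
Let $G$ expose $M$, and let $w$ be an interior point of $G\cap\bigcup_i U_i$. There is a large ball with $w$ on its boundary and $\bigcup_iU_i\setminus G$ in its interior. Intersect all sets with this ball. For each $\sigma\subset M$ to be added, choose a small cap of the ball near $w$, so that these caps are disjoint and lie in $U_M$. Cut this cap off every $U_i$ with $i\notin\sigma$. This adds exactly the desired codewords. Nothing changes outside $G$, so we may treat the other exposed codewords in turn. The sets only shrink and the maximal codewords survive, so Lemma \ref{lem:nondeg} shows that non-degeneracy is preserved.
\end{proof}

The third lemma is a local-to-global principle of Tietze--Nakajima type. Its closed case is the mechanism behind rigid structures \cite{CJLRS}. We need the open case as well.

\begin{lemma}\label{lem:glue}
Let $X$ and $Y$ be intersecting convex sets, both open or both closed. If no point of $\conv(X\cup Y)$ lies in both $\cl(X\setminus Y)$ and $\cl(Y\setminus X)$, then $X\cup Y$ is convex.
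\end{lemma}
\begin{proof}
Suppose that $x\in X$ and $y\in Y$, but $[x,y]\not\subseteq X\cup Y$. Then $[x,y]$ misses $X\cap Y$. Choose $u\in X\cap Y$; it is not on the line $xy$. Let $w$ be a point of $\cl(X\cap Y\cap\conv\{x,y,u\})$ nearest to that line. Then $w\ne x,y$, since otherwise $X\cup Y$ would cover $[x,y]$. We have $[x,w)\subseteq X$ and $(w,y]\subseteq Y$, and both segments miss $X\cap Y$ by the choice of $w$. So $w$ lies in both closures, a contradiction.
\end{proof}

\begin{example}[A bent joint]\label{ex:joint}
Let $E$ and $E'$ be open convex polygons on opposite sides of a common relatively open edge $I$. Erect thin open triangles $D\subseteq E$ and $D'\subseteq E'$ on the base $I$. If they are thin enough, then
\[
U_\gamma=E,\qquad U_\lambda=E\cup I\cup D',\qquad U_\mu=E'\cup I\cup D,\qquad U_\delta=E'
\]
are open and convex. Moving from $E$ to $E'$ we meet the codewords $\lambda\gamma$, $\lambda\mu\gamma$, $\lambda\mu$, $\lambda\mu\delta$, $\mu\delta$. The union $U_\lambda\cup U_\mu$ need not be convex. In a closed or non-degenerate realization of the same code, however, the sets for $\gamma$ and $\delta$ have disjoint closures, so Lemma \ref{lem:glue} forces this union to be convex. Joints of this kind are used in \cite{J}.
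\end{example}

Two or more convex sets form a \emph{sunflower} with \emph{center} $Z\neq\emptyset$ if any two of them intersect exactly in $Z$. The sets are its \emph{petals}. Suppose that $Z$ has nonempty interior. A closed halfspace is \emph{tangent} to $Z$ at a boundary point $b$ if it is the only halfspace supporting $Z$ at $b$. The intersection of all tangent halfspaces is $\cl Z$ \cite[Theorem 18.8]{Rock}. The following is a form of the sunflower arguments in \cite{Jsun,Jphen}.

\begin{lemma}\label{lem:sunflower}
If the center $Z$ of a sunflower has nonempty interior, then every halfspace tangent to $Z$ contains all of the petals, with at most one exception.
\end{lemma}
\begin{proof}
Let $G$ be tangent at $b$. If $b$ is on the boundary of a petal, then a halfspace supporting this petal at $b$ also supports $Z$, so it equals $G$. Thus any petal not contained in $G$ has $b$ in its interior. Two such petals would put $b$ in the interior of $Z$.
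\end{proof}

\section{Bounding the Number of Neurons from Below}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Let $\C$ be a code on $n$ neurons with vector $(a,b,c)$, and let $k=\min\{a,b\}\ge2$. Every finite entry is at most $2^n$. Each of $a$ and $c$ that is finite is at most $\sum_{i=0}^k\binom ni$.
\end{proposition}
\begin{proof}
For the first claim, choose a point for each codeword and restrict the realization to the affine hull of these points. This preserves the code, and by Lemma \ref{lem:nondeg} it preserves non-degeneracy.

Let $m$ be the number of maximal codewords. We claim that $a$ and $c$ are at most $m+1$ when finite. Take an open realization in a dimension above $m$, and restrict it to an $m$-dimensional affine subspace meeting $U_M$ for every maximal codeword $M$. Multiply all sets by $\R$ and intersect them with a large open ball. The result realizes a subcode of $\C$ in $\R^{m+1}$, and each maximal codeword of $\C$ is exposed in it. Lemma \ref{lem:caps} restores the missing codewords. By Lemma \ref{lem:nondeg}, each step preserves non-degeneracy.

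To bound $m$, take a realization in $\R^k$ and choose a point for each maximal codeword. Let $X_i$ be the convex hull of the chosen points in the $i$-th set. The compact sets $X_i$ have the same maximal codewords. By a standard consequence of Helly's theorem \cite[Lemma 8.1.2]{Mat}, the lexicographically least point of $X_M$ is also that of $X_\sigma$, for some $\sigma\subseteq M$ with $1\le|\sigma|\le k$. If $M$ is maximal then it is the codeword at this point, so $\sigma$ determines $M$. Hence $m\le\sum_{i=1}^k\binom ni$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}]
If $b$ is finite, then $\varphi_\infty(b)\le nb^{1/n}\le2n$. Let $d\in\{a,c\}$ be finite. If $n\le k$, then $\varphi_k(d)\le nd^{1/n}\le2n$. If $n>k$, then $d\le\sum_{i=0}^k\binom ni\le(en/k)^k$, so $\varphi_k(d)\le en$. Thus $\Phi\le en$.
\end{proof}

\section{Constructing the Codes $\Cop$, $\Ccl$, and $\Cnd$}\label{sec:finite}

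Fix $k\ge2$ and $d\ge4$, and put $t=\max\{3,\lceil d^{1/k}\rceil\}$. Since $d-4<t^k$, it is a sum of at most $k(t-1)$ numbers from $1,t,\dots,t^{k-1}$. We may therefore choose $r\le kt$ nonempty boxes
\[
S_j=[t_{j,1}]\times\dots\times[t_{j,k-1}]\subseteq[t]^{k-1},\qquad j\in[r],
\]
with $|S_1|=3$ and $\sum_j|S_j|=d-1$. Here $[t]=\{1,\dots,t\}$. Let $S$ be the disjoint union of the $S_j$.

Let $A$ be a set of neurons divided into $k$ groups: the group $\{\beta_1,\dots,\beta_r\}$, and a group $\{\alpha_{l,1},\dots,\alpha_{l,t}\}$ for each $l\in[k-1]$. Let $\Delta$ consist of the subsets of $A$ with at most one element in each group. For $s=(i_1,\dots,i_{k-1})\in S_j$, put
\[
F_s=\{\beta_j,\alpha_{1,i_1},\dots,\alpha_{k-1,i_{k-1}}\},
\]
and let $\Delta_j$ consist of all subsets of the $F_s$ with $s\in S_j$. Finally, let $J=\{-1,0,1,\dots,r\}$. We first define an auxiliary code.

\begin{definition}\label{def:B}
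The code $\B$ on $A\cup\{\eta\}\cup\{\pi_j\mid j\in J\}$ has the following codewords:
\begin{itemize}
\item[(i)] $\sigma$ and $\sigma\cup\{\pi_{-1}\}$, for $\sigma\in\Delta\cup\{A\}$;
\item[(ii)] $\sigma\cup\{\eta\}$, for $\sigma\in\Delta$;
\item[(iii)] $\sigma\cup\{\eta,\pi_0\}$, for every $\sigma\subseteq A$;
\item[(iv)] $\sigma\cup\{\eta,\pi_j\}$, for $j\in[r]$ and $\sigma\in\Delta_j$;
\item[(v)] $\{\pi_j\}$, for $j\in J$;
\item[(vi)] $\Pi=\{\pi_j\mid j\in J\}$.
\end{itemize}
\end{definition}

The maximal codewords other than $\Pi$ are indexed by the set $V=S\cup\{-1,0\}$, of size $d+1$. They are
\[
M_{-1}=A\cup\{\pi_{-1}\},\qquad M_0=A\cup\{\eta,\pi_0\},\qquad M_s=F_s\cup\{\eta,\pi_j\}\quad(s\in S_j).
\]

Informally, the $d-1$ sets $U_{F_s}$ form a sunflower, except that type (iii) lets them overlap freely inside $U_{\pi_0}$. The sets $U_{\pi_j}$ form the second sunflower. To fit this one into $\R^k$, we break each of its petals into three pieces $\lambda_j$, $\mu_j$, and $\pi_j$. Only open sets will be able to bend at the first break, and only closed sets at the second.

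\begin{definition}\label{def:C}
Introduce new neurons $\omega,\omega^-,\omega^+$, and $\lambda_j,\mu_j,\gamma_j,\delta_j$ for $j\in J$. The nonempty codewords of $\Cnd=\Cnd(k,d)$ are obtained by adding $\omega$ to each of the following sets:
\begin{itemize}
\item[(a)] $\sigma\cup\{\omega^+\}$, for $\sigma\in\B\setminus\{\Pi\}$;
\item[(b)] $\omega^-$ and $\omega^-\omega^+$;
\item[(c)] for each $j\in J$, the six sets
\[
\omega^-\lambda_j\gamma_j,\quad \omega^-\lambda_j\mu_j\gamma_j,\quad \omega^-\lambda_j\mu_j,\quad \omega^-\lambda_j\mu_j\delta_j,\quad \omega^-\mu_j\delta_j,\quad \omega^-\omega^+\mu_j\delta_j\pi_j;
\]
\item[(d)] $\{\omega^-\}\cup\{\lambda_j,\gamma_j\mid j\in J\}$.
\end{itemize}
To form $\Cop$, add a new neuron $\rho_j$ to every codeword containing $\lambda_j$ or $\mu_j$, for each $j\in J$. To form $\Ccl$, add $\rho_j$ instead to every codeword containing $\mu_j$ or $\pi_j$, and then adjoin two further codewords, namely $\widehat\Pi\setminus\{\omega\}$ and $\widehat M_{-1}\setminus\{\omega\}$. Here, in any of the three codes, $\widehat\Pi$ is the codeword of type (d), and $\widehat M_v$ is the codeword of type (a) that comes from $M_v$.
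\end{definition}

The two further codewords stop the centers of our sunflowers from collapsing in a closed realization. This device comes from Gambacini, Jeffs, Macdonald, and Shiu \cite{GJMS}. Since $6\le kt\le 3kd^{1/k}$, the number of neurons in each code is at most
\begin{equation}\label{eq:count}
(k-1)t+r+6(r+2)+4\le 8kt+16\le 11kt\le33kd^{1/k}.
\end{equation}

We begin with the low-dimensional realizations.

\begin{proposition}\label{prop:low}
The codes $\Cnd$ and $\Ccl$ have open realizations in $\R^k$. The codes $\Cnd$ and $\Cop$ have closed realizations in $\R^k$.
\end{proposition}
\begin{proof}
We use coordinates $(x,y)$ with $x=(x_1,\dots,x_{k-1})$, and we always keep $x$ in the box $Q=[-7,r+2]\times[-1,1]^{k-2}$. The codewords of type (a) will arise on the right, where $x_1\ge0$. The open and closed constructions differ only in how we complete the picture on the left.

\smallskip
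\emph{The right side.} We place the grid $S_j$ along the $j$-th of $r$ tangent lines to a parabola. Choose $0<c_1<\dots<c_t<\frac14$. Choose $B$ so large that the functions $\theta_i(\xi)=4-B|\xi-c_i|$ are nonnegative only on pairwise disjoint subintervals of $(0,\frac14)$. For $j\in[r]$ and $a\in A$, define a concave function
\[
f_{j,a}(x)=\begin{cases}
\theta_i(x_1-j)&\text{if $a=\alpha_{1,i}$ with $i\le t_{j,1}$},\\
\theta_i(x_l)&\text{if $a=\alpha_{l,i}$ with $l\ge2$ and $i\le t_{j,l}$},\\
2&\text{if $a=\beta_j$},\\
-1&\text{otherwise.}
\end{cases}
\]
For every $x$, the set $\{a\mid f_{j,a}(x)\ge0\}$ belongs to $\Delta_j$.

Choose $C$ so large that $3-C/2<\min\{0,f_{j,a}\}$ on $Q$ for all $j$ and $a$. Put $h_j=y+C(2jx_1-j^2)$, which is the height above the tangent to $y=-Cx_1^2$ at $x_1=j$. Since $h_j-h_i=C(i-j)(i+j-2x_1)$, we have
\begin{equation}\label{eq:heights}
h_i\le h_j-C/2\quad\text{if $i>j$ and $x_1\le j+\tfrac14$, or if $i<j$ and $x_1\ge j$.}
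\end{equation}
Next choose $R$ so large that $h_j<\min\{0,f_{j,a}\}$ for all $j$ and $a$ whenever $y\le-R+2$. Define convex sets
\begin{align*}
U_a&=\{x_1>\tfrac12,\ h_j<f_{j,a}\text{ for all $j\in[r]$}\}\quad(a\in A),& U_\eta&=\{x_1>\tfrac12,\ y>-R\},\\
Y_j&=\{1<h_j<3,\ x_1<j+\tfrac14\}\quad(j\in[r]),& Y_{-1}&=\{-R-3<y<-R-1\},\\
Y_0&=\{y>-R,\ h_j<0\text{ for all $j\in[r]$}\}.
\end{align*}
By \eqref{eq:heights} and the choices of $C$ and $R$, the sets $Y_j$ for $j\in J$ have pairwise disjoint closures. Choose $R'$ so that $|y|<R'-1$ on all of them. In the $(x_1,y)$-plane, let $\Omega_2$ be the convex hull of the rectangle $[-7,r+1]\times[-R',R']$ and the points $(r+2,-R+1)$ and $(r+2,-R-2)$. Let $\Omega$ be the interior of $\Omega_2\times[-1,1]^{k-2}$. From now on all sets are intersected with $\Omega$.

Let $Y_j$ stand for $\pi_j$. We check that the sets above produce only codewords of $\B\setminus\{\Pi\}$. Where $x_1\le\frac12$, we see $\emptyset$ and the codewords of type (v). Suppose that $x_1>\frac12$.
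\begin{itemize}
\item If $y\le-R$, the codeword is $A$ or $M_{-1}$.
\item If $y>-R$ and all $h_j$ are negative, the codeword has type (iii).
\item Otherwise, the point is in $U_\eta$ and some $h_j$ is nonnegative. For each such $j$, the neurons of $A$ that are present form a member of $\Delta_j$. So the codeword has type (ii) or (iv).
\end{itemize}
Every codeword of type (iv) arises. Indeed, let $\sigma\subseteq F_s$, where $s=(i_1,\dots,i_{k-1})\in S_j$. Let $\xi_l=c_{i_l}$ if $\alpha_{l,i_l}\in\sigma$, and $\xi_l=0$ otherwise. Take $x=(j+\xi_1,\xi_2,\dots,\xi_{k-1})$. Choose $y$ so that $h_j=\frac32$ if $\beta_j\in\sigma$, and $h_j=\frac52$ otherwise. By \eqref{eq:heights}, all conditions $h_i<f_{i,a}$ with $i\ne j$ hold, so the codeword here is $\sigma\cup\{\eta,\pi_j\}$. Finally, the codeword is constantly $M_0$ near the vertices of $\Omega$ over $(r+2,-R+1)$, and constantly $M_{-1}$ near those over $(r+2,-R-2)$.

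These conclusions remain true if we make all defining inequalities weak and replace $\Omega$ by its closure; only the boundaries between the cases move.

The remaining sets depend only on $(x_1,y)$. We describe them in the plane, and multiply them by the open or closed cube in the other coordinates. Note that for $x_1\le\frac12$ the $Y_j$ are disjoint bands, each bounded by two non-vertical lines.

\smallskip
\emph{The closed realizations.} Use the closed versions of the sets above. Assign to $\omega$, $\omega^-$, and $\omega^+$ the set $\cl\Omega$ and its parts $x_1\le0$ and $x_1\ge0$, respectively. Assign to $\pi_j$ the part of $Y_j$ where $x_1\ge0$. Let $T_j$ be the triangle with apex $(-7,0)$ and base $Y_j\cap\{x_1=0\}$. These triangles meet only at the apex. Assign to $\gamma_j$, $\lambda_j$, $\mu_j$, and $\delta_j$ the parts of $T_j$ where
\[
x_1\le-4,\qquad x_1\le-2,\qquad x_1\ge-5,\qquad x_1\ge-3,
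\]
respectively. For $\Cop$, assign $T_j$ to $\rho_j$.

The apex gives $\widehat\Pi$, and the rest of $T_j$ gives the six codewords of type (c) in order. The other points with $x_1\le0$ give type (b). Points with $x_1>0$ give type (a). Any missing codeword comes from types (i)--(iii), so it is a subset of $\widehat M_{-1}$ or $\widehat M_0$. These two are exposed, and Lemma \ref{lem:caps} completes the realization.

\smallskip
\emph{The open realizations.} Assign to $\omega$, $\omega^-$, and $\omega^+$ the set $\Omega$ and its parts $x_1<0$ and $x_1>-1$, respectively. Assign to $\pi_j$ the part of $Y_j$ where $x_1>-1$.

For small $\varepsilon>0$, the arc $x_1=-3-\varepsilon y^2$, $|y|\le R'$, stays in $x_1>-4$ and crosses each boundary line of each band exactly once. Let $I_j$ be the open chord joining the two crossings on the boundary of $Y_j$, and let $E'_j$ be the part of $Y_j$ to the right of $I_j$. Let $Z$ be the open polygon whose vertices are the corners $(-7,\pm R')$, the two ends of the arc, and one point of the arc between each two consecutive bands. Let $E_j$ be the interior of $\conv(Z\cup I_j)$. All of these vertices and crossings are in convex position. Hence the $E_j$ form a sunflower with center $Z$, they miss every $E_i'$, and $I_j$ is a common edge of $E_j$ and $E_j'$.

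Join $E_j$ to $E_j'$ as in Example \ref{ex:joint}, using triangles that miss $Z$ and lie in $x_1<-2$. This gives sets for $\gamma_j,\lambda_j,\mu_j,\delta_j$. For $\Ccl$, assign to $\rho_j$ the set just obtained for $\mu_j$. Then, for both codes, cut the sets for $\mu_j$ and $\delta_j$ down to $x_1<0$.

Now $Z$ gives $\widehat\Pi$, and the other points of $\Omega$ with $x_1<0$ give exactly types (b) and (c). Points with $x_1\ge0$ give type (a). The codewords $\widehat M_{-1}$ and $\widehat M_0$ are exposed, and so is $\widehat\Pi$, over the corner $(-7,R')$. Lemma \ref{lem:caps} supplies all missing codewords, including the two further codewords of $\Ccl$.
\end{proof}

The next realization modifies the simplex construction in \cite{CGIK}. That construction would spend one more dimension on $\widehat\Pi$, which we avoid by using a parallelogram.

\begin{proposition}\label{prop:high}
Each of $\Cnd$, $\Cop$, and $\Ccl$ has a non-degenerate realization in $\R^d$.
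\end{proposition}
\begin{proof}
We work in the $d$-dimensional hyperplane $\sum_{v\in V}x_v=1$ of $\R^V$, with standard basis vectors $e_v$. Write $S_1=\{s_1,s_2,s_3\}$ and put $z=e_{s_1}+e_{s_2}-e_{s_3}$. The convex hull of $z$ and the $e_v$ is an iterated pyramid over a parallelogram, so all of these points are vertices. Let $\Omega$ be its interior. All sets below are intersected with $\Omega$. Put
\[
y_{-1}=x_{-1},\qquad y_0=x_0,\qquad y_1=x_{s_1}+x_{s_2}+2x_{s_3},\qquad y_j=\sum_{s\in S_j}x_s\quad(2\le j\le r),
\]
and let $\tau=10\sum_{j\in J}y_j$. All $y_j$ vanish at $z$, and $\tau(e_v)\ge10$. With $\varepsilon=1/(10|J|)$ and $\varepsilon'=\varepsilon/(3d)$, define
\begin{align*}
P_j&=\{y_i<\varepsilon\text{ for all $i\in J\setminus\{j\}$}\}\quad(j\in J),\\
U_a&=\{\tau>8,\ x_s<\varepsilon'\text{ for all $s\in S$ with $a\notin F_s$}\}\quad(a\in A),\\
U_\eta&=\{\tau>8,\ y_{-1}<\varepsilon\}.
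\end{align*}
The $P_j$ form a sunflower, and $\tau\le1$ on its center. Assign to $\omega$, $\omega^-$, and $\omega^+$ the set $\Omega$ and its parts $\tau<7$ and $\tau>6$, respectively. Assign to $\gamma_j,\lambda_j,\mu_j,\delta_j,\pi_j$ the parts of $P_j$ where
\[
\tau<3,\qquad\tau<5,\qquad2<\tau<7,\qquad4<\tau<7,\qquad\tau>6,
\]
respectively. Assign to $\rho_j$ the part of $P_j$ where $\tau<7$ in the case of $\Cop$, and the part where $\tau>2$ in the case of $\Ccl$.

Where $\tau\le8$, only codewords of the desired code arise. Those of types (b)--(d) all do, near the segments from $z$ to the $e_v$ and to $(e_{-1}+e_0)/2$.

Now take a point with $\tau>8$, and let $\sigma$ be the set of neurons of $A$ that are present. Then $\sigma$ is the intersection of those $F_s$ for which $x_s\ge\varepsilon'$, or $\sigma=A$ if there are none. In particular $\sigma\in\Delta\cup\{A\}$. The point lies in at most one $P_j$, and if it lies in $P_j$ then $y_j>\varepsilon$.
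\begin{itemize}
\item In $P_{-1}$ the neuron $\eta$ is absent, which gives type (i).
\item In $P_0$ the neuron $\eta$ is present, which gives type (iii).
\item In $P_j$ with $j\in[r]$, the neuron $\eta$ is present and $x_s>\varepsilon'$ for some $s\in S_j$. This gives type (iv).
\item Outside all $P_j$, we cannot have both $\sigma=A$ and $\eta$ present, since these conditions put the point in $P_0$. This gives type (i) or (ii).
\end{itemize}
So we have realized a subcode of the desired code. The codeword is constantly $\widehat M_v$ near $e_v$, and constantly $\widehat\Pi$ near $z$. Thus these codewords are exposed, and every missing codeword is a subset of one of them.

The same case analysis applies with weak defining inequalities. Hence every codeword of the closures is contained in a codeword that we have realized, and the realization is non-degenerate by Lemma \ref{lem:nondeg}. Lemma \ref{lem:caps} adds the missing codewords.
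\end{proof}

We turn to the matching lower bounds on dimension. The next proposition is where the two sunflowers interact.

\begin{proposition}\label{prop:B}
Consider an open or closed realization of $\B$ in $\R^{d'}$ with the following two properties:
\begin{itemize}
\item some $z\in U_\Pi$ has a neighborhood in which all $U_{\pi_j}$ with $j\in J$ coincide;
\item some $p_{-1}\in U_{M_{-1}}$ has a neighborhood in which all $U_a$ with $a\in A$ coincide.
\end{itemize}
Then $d'\ge d$. Both properties hold automatically for open realizations.
\end{proposition}
\begin{proof}
The last statement is clear. Choose $p_v\in U_{M_v}$ for the remaining $v\in V$, and let $K=\conv\{p_v\mid v\ne0\}$.

We first show that no codeword of type (iii) arises in $K$. The sets $U_{\pi_j}$ form a sunflower with center $Z=U_\Pi$. Restrict it to the affine hull of $z$ and the $p_v$. By hypothesis, $Z$ contains an initial part of each segment $[z,p_v]$, so it has nonempty interior in this subspace. By Lemma \ref{lem:sunflower}, each tangent halfspace contains either the petal for $\pi_0$, or all the other petals and hence $K$. It follows that $K\cap U_{\pi_0}\subseteq\cl Z$. Now $Z$ misses $U_\eta$. So does $\cl Z$, since either $Z$ is closed or $U_\eta$ is open. Therefore $K\cap U_{\pi_0}\cap U_\eta=\emptyset$, as claimed.

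Let $T=U_A\cap K$. For distinct $s,s'\in S$ we have $F_s\cup F_{s'}\notin\Delta$. Since type (iii) is excluded, the sets $U_{F_s}\cap K$ form a sunflower with center $T$. For the same reason $T$ misses $U_\eta$, and as before $\cl T$ misses $U_\eta$. By hypothesis, $T$ contains an initial part of each segment $[p_{-1},p_s]$. So $T$ has nonempty interior in $W=\aff K$.

Suppose that the $d+1$ points $p_v$ are affinely dependent. Then there are disjoint sets $V_1,V_2\subseteq V$ and a point $x$ that is a convex combination, with positive coefficients, of $\{p_v\mid v\in V_i\}$ for each $i=1,2$. One of the $V_i$ omits $0$, so $x\in K$. One of them omits $-1$, so $x\in U_\eta$. Also, all $p_v$ with $v\in V_1\cup V_2$ lie in $W$, because if $p_0$ is involved we can solve for it.

Let $G$ be a halfspace of $W$ tangent to $T$ at $b$. If $b$ is on the relative boundary of $K$, then $G$ supports $K$, so $x\in G$. Otherwise $T$ agrees with $U_A\cap W$ near $b$, so $G\supseteq U_A\cap W$. Then $G$ contains $p_{-1}$, and it contains $p_0$ if $p_0\in W$. By Lemma \ref{lem:sunflower}, it contains all but at most one of the $p_s$. So it contains all points indexed by one of $V_1$ and $V_2$, and again $x\in G$.

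Hence $x\in\cl T\cap U_\eta$, a contradiction. The points $p_v$ are affinely independent, so $d'\ge d$.
\end{proof}

\begin{proposition}\label{prop:forced}
Each of $\odim(\Cop)$, $\cdim(\Ccl)$, and $\nddim(\Cnd)$ is at least $d$.
\end{proposition}
\begin{proof}
Take a realization of the relevant kind, and put $P_j=U_{\lambda_j}\cup U_{\mu_j}\cup U_{\pi_j}$. By Definition \ref{def:C}, the sets $U_a$, $U_\eta$, and $P_j$ produce exactly the codewords of $\B$, with $P_j$ standing for $\pi_j$. It suffices to show that each $P_j$ is convex and that Proposition \ref{prop:B} applies.

Consider first an open realization of $\Cop$ or a non-degenerate realization of $\Cnd$. The set $X=U_{\lambda_j}\cup U_{\mu_j}$ is convex. In the first case it equals $U_{\rho_j}$. In the second case Lemma \ref{lem:glue} applies, because $U_{\lambda_j}\setminus U_{\mu_j}\subseteq U_{\gamma_j}$ and $U_{\mu_j}\setminus U_{\lambda_j}\subseteq U_{\delta_j}$, and these two sets have disjoint closures. Next, $X$ meets $U_{\pi_j}$. The set $X\setminus U_{\pi_j}$ misses $U_{\omega^+}$, and $U_{\pi_j}\setminus X$ misses $U_{\omega^-}$. The open sets $U_{\omega^\pm}$ cover $U_\omega$, which contains $\conv P_j$. So $P_j$ is convex by Lemma \ref{lem:glue}, and we have an open realization of $\B$.

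Now consider a closed realization of $\Ccl$. Here $P_j=U_{\lambda_j}\cup U_{\rho_j}$, and these two sets meet. We have $U_{\lambda_j}\setminus U_{\rho_j}\subseteq U_{\gamma_j}$ and $U_{\rho_j}\setminus U_{\lambda_j}\subseteq U_{\delta_j}\cup U_{\pi_j}$. The right-hand sides are disjoint closed sets, so $P_j$ is convex by Lemma \ref{lem:glue}. Choose $z$ and $p_{-1}$ at which the codewords are $\widehat\Pi\setminus\{\omega\}$ and $\widehat M_{-1}\setminus\{\omega\}$. Since the sets are closed, only subsets of these codewords arise near $z$ and $p_{-1}$. No other nonempty codeword omits $\omega$, so both hypotheses of Proposition \ref{prop:B} hold.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
Proposition \ref{prop:low} gives the entries that are at most $k$. By Proposition \ref{prop:high} all entries are at most $d$, and Proposition \ref{prop:forced} gives the entries that equal $d$. The number of neurons was bounded in \eqref{eq:count}.
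\end{proof}

\section{Constructing the Codes $\D_d$}\label{sec:infinite}

A planar code has few maximal codewords, but it can have exponentially many codewords in all. By Lemma \ref{lem:caps}, open realizations obtain such codewords for free. Closed realizations need not, as was discovered in \cite{GJMS}. We will force a certain intersection to be flat, using the obstruction behind the code with vector $(2,2,\infty)$ in \cite[Section 5]{J}. Non-maximal codewords can then each cost a dimension.

Let $m=d-1\ge2$, and choose distinct $\lfloor n/2\rfloor$-element subsets $F_1,\dots,F_m$ of $[n]$. We define $\D_d$ by giving a closed realization in $\R^d$.

\begin{definition}\label{def:D}
Use coordinates $(x,u)\in\R^m\times\R$, and put $\tau=\sum_sx_s$. In the hyperplane $u=0$, let $\Sigma$ be the simplex with vertices $e_1,\dots,e_m$ and $q=-(e_1+\dots+e_m)/m$. Choose $0<\varepsilon<1$ so that all $x_s$ are negative on $\Sigma\cap\{\tau\le-1+\varepsilon\}$. Let $\Lambda$ be the segment from $(q,0)$ to $(-q,1)$. Then $\D_d$ is the code of the $n+8$ sets
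\begin{gather*}
X_i=\Sigma\cap\{x_s\le0\text{ whenever }i\notin F_s\}\quad(i\in[n]),\qquad X_\omega=\Sigma\cap\{\tau\ge-1+\varepsilon\},\\
X_{\pi_1}=\{u=0,\ \tau\le0\},\qquad X_{\pi_2}=\{u\ge2|\tau|\},\qquad X_{\pi_3}=\{0\le u\le\tau\},\\
X_\gamma=\Lambda\cap\{\tau\le0\},\qquad X_\lambda=\Lambda\cap\{\tau\le0.2\},\\
X_\mu=\Lambda\cap\{\tau\ge-0.1\},\qquad X_\delta=\Lambda\cap\{\tau\ge0.1\}.
\end{gather*}
\end{definition}

The segment $\Lambda$ meets $X_{\pi_2}$ where $-\frac15\le\tau\le\frac13$. So the codewords along $\Lambda$ are, in order,
\begin{equation}\label{eq:path}
[n]\pi_1\lambda\gamma,\ \ \lambda\gamma,\ \ \pi_2\lambda\gamma,\ \ \pi_2\lambda\mu\gamma,\ \ \pi_2\lambda\mu,\ \ \pi_2\lambda\mu\delta,\ \ \pi_2\mu\delta,\ \ \mu\delta,\ \ \pi_3\mu\delta.
\end{equation}
All other codewords are subsets of $M=[n]\cup\{\omega,\pi_1,\pi_2,\pi_3\}$. They include $M$, $[n]\pi_1$, $\pi_2$, and $\pi_3$.

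\begin{proposition}\label{prop:Dopen}
The code $\D_d$ has an open realization in $\R^2$.
\end{proposition}
\begin{proof}
Let $U_\omega$ be the open pentagon with vertices $(\pm1,\pm1)$ and $(0,-1.1)$. Let $U_{\pi_1}$, $U_{\pi_2}$, and $U_{\pi_3}$ be the interiors of its convex hulls with $(-4,0)$, $(0,4)$, and $(4,0)$, respectively. They form a sunflower with center $U_\omega$. Put $U_i=U_{\pi_1}$ for $i\in[n]$.

For small $\zeta>0$, the parallelograms
\[
E=\{-3<x<0,\ |y-3-x|<\zeta\}\quad\text{and}\quad E'=\{0<x<3,\ |y-3+x|<\zeta\}
\]
miss $U_\omega$ and share an edge inside $U_{\pi_2}$. Join them as in Example \ref{ex:joint}, with both triangles inside $U_{\pi_2}$. The nonempty codewords of this arrangement are those in \eqref{eq:path}, together with $M$, $[n]\pi_1$, $\pi_2$, and $\pi_3$. The codeword $M$ is exposed at $(0,-1.1)$, so Lemma \ref{lem:caps} adds the rest.
\end{proof}

\begin{proposition}\label{prop:Dclosed}
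We have $\cdim(\D_d)=d$ and $\nddim(\D_d)=\infty$.
\end{proposition}
\begin{proof}
Take any closed realization in $\R^{d'}$, and again call its sets $X_i$, $X_\omega$, and so on. The following relations hold in Definition \ref{def:D}. They depend only on the code, so they hold here too.
\begin{itemize}
\item The sets $X_{\pi_1},X_{\pi_2},X_{\pi_3}$ form a sunflower. Its center $Z$ misses $X_\lambda\cup X_\mu$.
\item The sets $X_{F_s}$ form a sunflower with center $T=X_{[n]}$, and $T\subseteq X_{\pi_1}$.
\item Each $X_{F_s}$ is contained in $X_{\pi_1}\cup X_{\pi_3}$ and in $T\cup X_\omega$, but not in $X_{\pi_1}$.
\end{itemize}
Choose $p_s\in X_{F_s}\setminus X_{\pi_1}$. Choose $q$ and $q'$ at which the first and last codewords of \eqref{eq:path} arise.

By \eqref{eq:path} and Lemma \ref{lem:glue}, the set $X_\lambda\cup X_\mu$ is convex. So it contains $[q,q']$, and this segment misses $Z$. The segment meets $X_\lambda\cap X_\mu$ in an interval with one end in $X_\gamma$ and the other in $X_\delta$. Hence $X_{\pi_2}$ contains a subinterval of $(q,q')$ of positive length. Let $x$ be a point of it.

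\smallskip
\emph{No line through $q$ meets $Z$ in two points.} Otherwise, since $q\notin Z$, there are $z,z'\in Z$ with $z'\in(z,q)$. The points $z,q,q'$ are not collinear, for that would put $q$ in $[z,q']\subseteq X_{\pi_3}$ or $q'$ in $[z,q]\subseteq X_{\pi_1}$. The segments $[z,x]\subseteq X_{\pi_2}$ and $[z',q']\subseteq X_{\pi_3}$ cross at an interior point of the triangle $zqq'$, and this point lies in $Z$. So $Z$ has nonempty interior in the plane of the triangle. By Lemma \ref{lem:sunflower}, each tangent halfplane contains either $x$ or both $q$ and $q'$. Thus $x\in Z$, a contradiction.

In particular, $Z$ has empty interior in every closed realization. Applying this to the closures in a non-degenerate realization gives a contradiction, so $\nddim(\D_d)=\infty$.

\smallskip
\emph{The points $q,p_1,\dots,p_m$ are affinely independent.} Since $q$ is outside the closed set $X_\omega$, the set $T$ contains an initial part of each segment $[q,p_s]$. So $T$ has nonempty interior in the affine hull of our points. If they are dependent, take a Radon partition and a point $w$ common to the two convex hulls. By Lemma \ref{lem:sunflower}, each tangent halfspace of $T$ contains one part of the partition, so $w\in T\subseteq X_{\pi_1}$. One part omits $q$, so $w=\sum_s\nu_sp_s$ is a convex combination of the $p_s$, and $w\in X_{\pi_3}$. Hence $w\in Z$.

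The segment $[p_s,q]$ is covered by the closed sets $X_{\pi_1}$ and $X_{\pi_3}$. It therefore contains a point $z_s=(1-\xi_s)p_s+\xi_sq$ of $Z$, with $0<\xi_s<1$. The convex combination of the $z_s$ with weights proportional to $\nu_s/(1-\xi_s)$ is a point of $Z$ in $(w,q)$. This contradicts the previous step.

\smallskip
It follows that $d'\ge m$. Suppose that $d'=m$. Then $z_1,\dots,z_m$ span a hyperplane $H$ that contains neither $q$ nor $p_1$. We have $Z\subseteq H$, because $Z$ has empty interior. Each of the three petals $X_{\pi_i}$ has a point outside $H$, namely $q$, some point of the subinterval of $(q,q')$ found above, and $p_1$. Two of these points lie on the same side of $H$. The pyramids over $Z$ with these apexes overlap outside $H$, so two petals meet outside $Z$. This is impossible. Hence $d'\ge m+1=d$, and Definition \ref{def:D} attains this bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:infinite}]
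Combine Propositions \ref{prop:Dopen} and \ref{prop:Dclosed}. The open embedding dimension cannot be $1$, since then all three dimensions would be $1$ \cite[Theorem 1.8]{J}.
\end{proof}

\section{Conclusion}

We have determined, up to an absolute constant factor, how many neurons are needed for each of the embedding dimension vectors in Jeffs' theorem. When the non-degenerate dimension is finite, the count of maximal codewords in Section \ref{sec:lower} is, up to this factor, the only obstruction to using few neurons. We have not found the leading constants, and the factor $100$ was not optimized.

\begin{question}
For fixed $k\ge2$, does $N(k,k,c)/c^{1/k}$ converge as $c\to\infty$? Do $N(c,k,c)$ and $N(k,c,c)$ have the same asymptotics as $N(k,k,c)$?
\end{question}

For the vectors $(2,b,\infty)$ we do know the leading constant. Proposition \ref{prop:lower} and Theorem \ref{thm:infinite} give
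\[
\log_2b\le N(2,b,\infty)\le\log_2b+\tfrac12\log_2\log_2b+O(1).
\]
In particular, the codes with $n<\cdim(\C)<\infty$ predicted in \cite[Conjecture 6.4]{J} can be found among codes with open realizations in the plane. The second-order term remains open.

\begin{question}
Is $N(2,b,\infty)=\log_2b+O(1)$?
\end{question}

\end{document}
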